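# A short proof of the characterization of consensus in the Heard-Of model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balasubramanian and Walukiewicz characterized, by conditions on the program text, the algorithms that solve consensus in a threshold fragment of the Heard-Of model. We give a short, self-contained proof of their characterization. A single propagation lemma, which does not look at the operations of the algorithm, replaces most of the case analysis. The proof also shows that the original statement fails for one narrow family of algorithms. We describe this family exactly and prove a statement that covers it and coincides with the original everywhere else. The same argument handles timestamps and coordinators.

## 1 Introduction

In the Heard-Of model of Charron-Bost and Schiper [3], processes run in rounds, and all faults and delays appear as lost messages. A communication predicate limits these losses. To be correct, a consensus algorithm must withstand every permitted pattern of losses, for every number of processes.

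Balasubramanian and Walukiewicz [1] found that, in a natural fragment of the model, correctness can be read off the text of the algorithm. A few conditions on the instructions give agreement. Termination requires a *unifier* phase followed by a *decider* phase. Their proof of this main theorem takes about twenty lemmas. Most of them construct bad executions, with cases for the instructions and operations that each round contains.

Our proof rests on three simplifications.

1. **One propagation lemma.** If the environment can choose between two outcomes in a round, it can keep a choice in the next round. To see this, pass from one constant multiset to another, one entry at a time, and stop where the outcome changes. This lemma replaces five lemmas of [1], and no operation after the first round is ever inspected.
2. **One notion of a tight round.** It is used in the definition of a unifier, in both correctness proofs and in the construction of bad executions.
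3. **One attack on agreement.** A single process decides in a phase that leaves every input *unchanged*. The opposite decision, which was possible before that phase, is then still possible after it.

One correction is unavoidable. The "only if" direction of the theorem in [1] is false for a narrow family of algorithms, and Section 5 gives a two-round example. Our Theorem 1 covers all the algorithms of the original theorem. Proposition 1 shows that the two statements coincide outside that family.

#### Related work

The characterization and its vocabulary come from [1], whose full version is the one we refer to throughout. We know of no other proof. We also keep its three-part plan and the outline of its two bad executions: an early decision that is later contradicted, and a run that stays undecided past the last decider.

Sufficiency is the familiar locking argument by intersection of quorums [3, 4, 7]. Changing one entry at a time is the device by which Fischer, Lynch and Paterson [5] find a bivalent initial configuration. See [9, 6] for related arguments about lost messages. We apply this device to the update function of a single round.

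On the verification side, Marić, Sprenger and Basin [8] proved a zero-one principle and cutoffs for a related language, and reductions to counter systems remain an active topic [2]. Our proofs use no result from any of these papers.

#### Organization of the paper

Section 2 recalls the model. Section 3 states the main theorem, and Section 4 its extensions. Section 5 contains the example. Section 6 is the whole proof of the main theorem and depends only on Sections 2 and 3. Sections 7 and 8 derive the extensions.

## 2 The model and the consensus problem

We use the core language of [1], with lighter notation.

#### Syntax

*Values* come from a linearly ordered set $D$ with at least two elements. The symbol $?$ means "undefined" and is not a value. There are $n$ processes, which repeat forever a *phase* of $r\ge2$ rounds. One round $\mathbf{ir}<r$ is designated to update the inputs.

Round $i$ has at most one instruction

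$$\texttt{if } \mathtt{uni}(H)\wedge|H|>u_i n\ \texttt{ then } x_i:=\text{the value in }H,$$

followed by a possibly empty list of instructions

$$\texttt{if } \mathtt{mult}(H)\wedge|H|>\sigma n\ \texttt{ then } x_i:=\mathrm{op}(H).$$

The tests $\mathtt{uni}$ and $\mathtt{mult}$ say that the multiset $H$ has exactly one, respectively more than one, distinct value. The operation is $\min$ or $\mathrm{smor}$, the least of the most frequent values. Thresholds lie in $[0,1)$ and strictly decrease along the list. This is the normal form of [1], after deleting any instruction that repeats its predecessor's threshold and so is never executed.

Let $m_i$ be the least $\mathtt{mult}$ threshold of round $i$. If the round has no $\mathtt{uni}$ instruction we put $u_i=1$. If it has no $\mathtt{mult}$ instruction we put $m_i=1$.

A *phase predicate* $\psi$ gives each round a threshold $t_i(\psi)\in[0,1)\cup\{-1\}$, where $-1$ means no constraint. It also declares some rounds to be *equalizers*. An algorithm comes with a *global* predicate $\bar\psi$ and *sporadic* predicates $\psi^1,\dots,\psi^L$. As in [1], we assume without loss of generality that $L\ge1$ and that each $\psi^j$ includes the constraints of $\bar\psi$.

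#### Semantics

Let $H$ be a multiset over $D\cup\{?\}$. To find what $H$ *yields* in round $i$, delete its $?$'s and apply the first enabled instruction. If none is enabled, $H$ yields $?$. The multiset is *admissible* in round $i$ under $\psi$ if $|H|>t_i(\psi)n$, where now the $?$'s are counted.

The processes hold a tuple of inputs $\mathit{inp}\in D^n$. A *$\psi$-phase* is a sequence of tuples $x_0=\mathit{inp},x_1,\dots,x_r$. In round $i$, each process $p$ receives an admissible sub-multiset of $x_{i-1}$, and $x_i(p)$ is what this multiset yields. In an equalizer, all processes receive the same multiset. At the end of the phase:

- if $x_{\mathbf{ir}}(p)\neq{?}$, then $\mathit{inp}(p)$ becomes $x_{\mathbf{ir}}(p)$;
- if $x_r(p)\ne{?}$ and $p$ has not yet decided, then $p$ *decides* $x_r(p)$.

An *execution* starts with arbitrary inputs and no decisions. It is an infinite sequence of $\bar\psi$-phases that contains a $\psi^1$-phase, …, a $\psi^L$-phase as a subsequence. *Full delivery*, where everybody receives the whole tuple, satisfies every predicate. Hence every finite sequence of $\bar\psi$-phases extends to an execution.

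**Definition 1.** An algorithm *solves consensus* if, for every $n$ and every execution, no two processes decide differently (*agreement*) and every process decides (*termination*).

## 3 The characterization for the core language

We work under three hypotheses.

- **(H1)** $u_1\ge t_1(\bar\psi)$ and $m_1\ge t_1(\bar\psi)$.
- **(H2)** $\bar\psi$ has no equalizer.
- **(H3)** Round $\mathbf{ir}+1$ has no $\mathtt{mult}$ instruction.

Hypotheses (H2) and (H3) are Proviso 1 of [1]. Hypothesis (H1) is the first-round case of its Assumption 1, and we do not need the other cases.

**Definition 2.** The *border threshold* is $\beta=1-\min(u_1,m_1/2)$. Under a predicate $\psi$, round $i$ is

- *solo-safe* if $t_i(\psi)\ge u_i$;
- *non-preserving* if $t_i(\psi)\ge\max(u_i,m_i)$.

A round $i\ge2$ is *tight* if it is non-preserving. Round 1 is *tight* if $t_1(\psi)\ge m_1$ and $t_1(\psi)\ge\min(u_1,\beta)$.

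**Definition 3.** A predicate is a *decider* if all rounds are solo-safe under it. It is a *unifier* if it has an equalizer $e\le\mathbf{ir}$ such that rounds $1,\dots,e$ are tight and rounds $e+1,\dots,\mathbf{ir}$ are solo-safe.

These are the notions of [1]. Tightness of round 1 is the first clause in their definition of a unifier.

**Definition 4.** Put

$$q=\begin{cases}\max\big(u_{\mathbf{ir}+1},\,t_{\mathbf{ir}+1}(\bar\psi)\big)&\text{if rounds }1,\dots,\mathbf{ir}\text{ are tight under }\bar\psi,\\ u_{\mathbf{ir}+1}&\text{otherwise.}\end{cases}$$

An algorithm is *syntactically safe* if

- **(S1)** every round has a $\mathtt{uni}$ instruction, and round 1 has a $\mathtt{mult}$ instruction;
- **(S2)** every $\mathtt{mult}$ instruction of round 1 uses $\mathrm{smor}$;
- **(S3)** $q\ge\beta$.

**Theorem 1.** *An algorithm satisfying (H1)–(H3) solves consensus if and only if it is syntactically safe and*

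- **(T)** *there are $i\le j$ such that $\psi^i$ is a unifier and $\psi^j$ is a decider.*

In place of (S3), the statement in [1] has the inequalities $m_1/2\ge1-u_{\mathbf{ir}+1}$ and $u_1\ge1-u_{\mathbf{ir}+1}$. Together they say $u_{\mathbf{ir}+1}\ge\beta$. That statement also adopts Assumption 1 in full: $u_i,m_i\ge t_i(\bar\psi)$ whenever rounds $1,\dots,i-1$ are non-preserving under $\bar\psi$.

**Proposition 1.** *Under (S1) and Assumption 1 of [1], condition (S3) is equivalent to $u_{\mathbf{ir}+1}\ge\beta$, except when rounds $2,\dots,\mathbf{ir}$ are non-preserving under $\bar\psi$ and*

$$\tfrac23\le m_1=t_1(\bar\psi)<u_1,\qquad u_{\mathbf{ir}+1}<\beta\le t_{\mathbf{ir}+1}(\bar\psi).$$

*In this exceptional case (S3) holds.*

*Proof.* The two conditions differ exactly when rounds $1,\dots,\mathbf{ir}$ are tight under $\bar\psi$ and $u_{\mathbf{ir}+1}<\beta\le t_{\mathbf{ir}+1}(\bar\psi)$. By the assumption, one of these rounds then fails to be non-preserving, and it can only be round 1. By (H1), round 1 is tight without being non-preserving iff $\beta\le m_1=t_1(\bar\psi)<u_1$. Finally, $m_1<u_1$ gives $\beta=1-m_1/2$, so that $\beta\le m_1$ means $m_1\ge2/3$. ∎

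## 4 The characterizations with timestamps and coordinators

#### Timestamps

Each input now carries a timestamp. It is initially $0$, and every update sets it to the number $1,2,\dots$ of the current phase. All instructions of round 1 return the least value among the received entries with the greatest timestamp. Tests ignore timestamps.

In this setting we call round 1 tight only if it is non-preserving. Unifiers then become the *strong unifiers* of [1]. As in [1], hypothesis (H3) is replaced by

- **(H3′)** round $\mathbf{ir}$ has no $\mathtt{mult}$ instruction, and $u_{\mathbf{ir}}\ge1/2$.

**Theorem 2.** *An algorithm with timestamps satisfying (H1), (H2) and (H3′) solves consensus if and only if (S1) and (T) hold and $\min(u_1,m_1)\ge1-u_{\mathbf{ir}+1}$.*

#### Coordinators

Two more types of round are allowed.

In an $\mathtt{lr}$ round, only one arbitrarily chosen process, the leader, receives a multiset and computes. Such a round is always followed by an $\mathtt{ls}$ round. Neither round $\mathbf{ir}$ nor round $r$ has type $\mathtt{lr}$.

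In an $\mathtt{ls}$ round, one entry $d$ of the previous tuple is broadcast. It is the leader's entry after an $\mathtt{lr}$ round, and an arbitrary entry otherwise. Each process obtains $d$ or $?$. If the predicate marks the round with $\varphi_{\mathtt{ls}}$, all processes obtain $d$. Thresholds play no role in this round, it has no $\mathtt{mult}$ instruction, and without a $\mathtt{uni}$ instruction it produces only $?$.

An $\mathtt{ls}$ round counts as an equalizer, as solo-safe and as non-preserving when it is marked, and as none of these otherwise. We regard (H3′) as satisfied when round $\mathbf{ir}$ has type $\mathtt{ls}$.

**Theorem 3.** *Theorems 1 and 2 hold for algorithms with coordinators, with the additional necessary condition that neither round 1 nor round $\mathbf{ir}+1$ has type $\mathtt{ls}$.*

## 5 An example

Take $r=2$, $\mathbf{ir}=1$ and one sporadic predicate, with the following parameters.

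| Round | $u_i$ | $\mathtt{mult}$ instruction | $t_i(\bar\psi)$ | $t_i(\psi^1)$ |
|---|---|---|---|---|
| 1 | $3/4$ | threshold $2/3$, $\mathrm{smor}$ | $2/3$ | $3/4$, equalizer |
| 2 | $1/2$ | none | $2/3$ | $2/3$ |

All hypotheses of [1] hold. In particular, Assumption 1 does not constrain round 2, because $t_1(\bar\psi)<u_1$. Since $u_2=1/2<2/3=\beta$, the original statement declares the algorithm incorrect.

The algorithm nevertheless solves consensus. Once a value occupies more than $2n/3$ inputs, it is a strict majority of every multiset received in round 1, so no other value is ever computed again. Before that time, every multiset received in round 1 passes the $\mathtt{mult}$ test, so $x_1$ contains no $?$. A decision on $v$ then requires more than $2n/3$ copies of $v$ in $x_1$, and hence among the new inputs. This gives agreement. In the $\psi^1$-phase all processes compute the same value in both rounds, which gives termination.

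The corresponding step in [1] is in the lemma on the property of constants. It chooses freely the tuple that enters the first preserving round. When that round is round 1, this tuple is $\mathit{inp}$ itself, and choosing it may already settle the outcome.

## 6 Proof of the characterization for the core language

We write $v^k$ for $k$ copies of $v$. Three facts follow directly from the definitions.

- **(F1)** Every value in $x_i$ occurs in $x_{i-1}$. In particular, $?^n$ persists to the end of the phase.
- **(F2)** A tight round $i\ge2$ creates no $?$ from a tuple without $?$. An equalizer produces a constant tuple.
- **(F3)** A solo-safe round maps $v^n$ to $v^n$. Under full delivery, so does every round with a $\mathtt{uni}$ instruction.

### Part 1: Structural properties

**Lemma 1.** *If (S1) fails, then termination fails.*

*Proof.* Use full delivery forever. If some round has no $\mathtt{uni}$ instruction, start from constant inputs. If round 1 has no $\mathtt{mult}$ instruction, start from non-constant inputs. In every phase the round in question produces $?^n$, and the inputs do not change. ∎

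From now on we assume (S1), so $\beta>1/2$. Call a value *locked* if it occurs at least $\beta n$ times in $\mathit{inp}$. At most one value is locked at any time.

**Lemma 2.** *Consider a $\psi$-phase.*

*(a) If (S2) holds and $v$ is locked at the start, then only $v$ and $?$ are computed. Hence $v$ stays locked.*

*(b) If rounds $1,\dots,i$ are tight and $x_i$ contains $?$, then some value is locked at the start, and $m_1\le t_1(\psi)<u_1$.*

*Proof.* (a) At most $\min(u_1,m_1/2)\,n$ inputs differ from $v$. So in round 1, a multiset that enables the $\mathtt{uni}$ instruction contains $v$. A multiset that enables a $\mathtt{mult}$ instruction has a strict majority of $v$. Now apply (F1).

(b) By (F2), some multiset received in round 1 yields $?$. It has more than $t_1(\psi)n\ge m_1n$ entries, so it consists of at most $u_1n$ copies of a single value. Thus $t_1(\psi)<u_1$. Tightness gives $t_1(\psi)\ge\beta$, so this value is locked. ∎

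**Lemma 3.** *Let the algorithm be syntactically safe. If a phase starts with no locked value and a value $v$ occurs in $x_r$, then $v$ occurs more than $\beta n$ times in $x_{\mathbf{ir}}$. Consequently, agreement holds.*

*Proof.* By (F1) and (H3), some multiset received in round $\mathbf{ir}+1$ consists of more than $u_{\mathbf{ir}+1}n$ copies of $v$ and possibly some $?$'s. If rounds $1,\dots,\mathbf{ir}$ are tight under $\bar\psi$, there are no $?$'s by Lemma 2(b), so the number of copies also exceeds $t_{\mathbf{ir}+1}(\bar\psi)n$. In either case it exceeds $qn\ge\beta n$.

Together with Lemma 2(a), this shows that every decided value is locked at the end of its phase and ever after. So all decided values are equal. ∎

We turn to bad executions. Fix values $a<b$. Fix an even $n$ so large that any two distinct numbers among $0$, $1$, $\beta$ and the thresholds of the algorithm and its predicates differ by more than $2/n$. In particular, $n-1>\tau n$ for every threshold $\tau<1$. Put

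$$f_k=b^ka^{n-k},\qquad K=\lceil\beta n\rceil-1 .$$

Then $n/2\le K<\beta n\le n$, and $K>\tau n$ for every threshold $\tau<\beta$.

Under a given predicate, a tuple *offers* $z$ in round $i$ if one of its admissible sub-multisets yields $z$. If $x_{i-1}$ offers $z$, we can make $x_i=z^n$. If it offers both $v$ and $w$, and round $i$ is not an equalizer, we can make $x_i$ any tuple over $\{v,w\}$.

**Lemma 4.** *A tuple without $?$ offers $?$ in round $i$ under $\psi$ in each of these cases:*

- *$t_i(\psi)<m_i$ and the tuple is not constant;*
- *$t_i(\psi)<u_i$ and some value occurs more than $t_i(\psi)n$ times.*

*Proof.* If $t_i(\psi)=-1$, take the empty multiset. Otherwise, in the first case take $\lfloor m_in\rfloor$ entries, not all equal. In the second case take $\lfloor t_i(\psi)n\rfloor+1\le u_in$ equal entries. ∎

**Lemma 5 (propagation).** *Let $i\le j$, and let $\psi$ have no equalizer among rounds $i,\dots,j-1$. Suppose that in round $i$ the tuple $x_{i-1}$ offers a value $v$ and some $w\ne v$, possibly $?$. Then the phase can be continued so that in round $j$ the tuple $x_{j-1}$ offers*

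- *$v$ and $w$, if rounds $i+1,\dots,j$ are all tight;*
- *$v$ and $?$, otherwise.*

*Proof.* By induction it suffices to treat $j=i+1$. We may choose $x_i$ to be any tuple over $\{v,w\}$.

If $w\ne{?}$ and round $j$ is not tight, choose $v^{n-1}w$. Its sub-multiset $v^{n-1}$ yields $v$, and it offers $?$ by Lemma 4.

Otherwise consider the multisets $H_s=v^sw^{n-1-s}$ for $0\le s\le n-1$. All of them are admissible in round $j$. Each yields $v$ or $w$, because either $w={?}$ or the round is tight. Since $H_0$ yields $w$ and $H_{n-1}$ yields $v$, there is an $s$ such that $H_s$ yields $w$ and $H_{s+1}$ yields $v$. Choose the tuple $v^{s+1}w^{n-1-s}$, which contains both. ∎

**Lemma 6.** *In round 1 the following hold.*

*(a) If (S2) holds and $n/2\le k\le K$, then $f_k$ offers $a$ and $b$ under $\bar\psi$. For $k=n/2$ it does so under every predicate.*

*(b) If (S2) fails, then $f_{n-1}$ offers $a$ and $b$ under $\bar\psi$.*

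*(c) If round 1 is not tight under $\psi$ and $K\le k<n$, then $f_k$ offers $?$ under $\psi$.*

*Proof.* By (H1), every multiset that enables an instruction of round 1 is admissible under $\bar\psi$.

(a) Omitting one $a$ leaves $n-1$ entries with a strict majority of $b$, and these yield $b$. Since $k<\beta n$, either $n-k>u_1n$ or $2(n-k)>m_1n$. Accordingly, $a^{n-k}$ or $a^{n-k}b^{n-k}$ yields $a$. For $k=n/2$, the whole tuple yields $a$.

(b) The multiset $b^{n-1}$ yields $b$. Take a $\mathtt{mult}$ instruction that uses $\min$. Let $\sigma$ be the threshold of the preceding $\mathtt{mult}$ instruction, or $1$ if there is none. Any $\lfloor\sigma n\rfloor$ entries that include the $a$ trigger the chosen instruction and yield $a$.

(c) Either $t_1(\psi)<m_1$, or $t_1(\psi)<\min(u_1,\beta)$ and hence $k\ge K>t_1(\psi)n$. Apply Lemma 4. ∎

**Lemma 7.** *If (S2) or (S3) fails, then agreement fails.*

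*Proof.* Let $k=n-1$ if (S2) fails, and $k=K$ otherwise. In both cases $K\le k<n$ and $k>qn$. By Lemma 6, $f_k$ offers $a$ and $b$ in round 1. We run a $\bar\psi$-phase from $f_k$, which has no equalizer by (H2). We first choose $x_{\mathbf{ir}}$ so that it offers $b$ and $?$ in round $\mathbf{ir}+1$.

- Suppose rounds $1,\dots,\mathbf{ir}$ are tight. By Lemma 5 we can take $x_{\mathbf{ir}}=f_k$. Since $k>qn$, the multiset $b^k$ is admissible and yields $b$. The whole tuple yields $?$, by (H3).
- Suppose one of these rounds is not tight. By Lemma 5, preceded by Lemma 6(c) if it is round 1, we can make $x_{\mathbf{ir}}$ any tuple over $\{b,?\}$. Take $b^c\,?^{n-c}$ with $c=\lfloor u_{\mathbf{ir}+1}n\rfloor+1\le k$. The whole tuple yields $b$, and omitting one $b$ yields $?$.

In both cases the inputs remain $f_k$. By Lemma 5 we can finish the phase with $x_r=b\,?^{n-1}$, so exactly one process decides $b$. In the next phase take $x_1=a^n$ and then use full delivery. All other processes decide $a$. ∎

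### Part 2: Termination

**Lemma 8.** *A syntactically safe algorithm satisfying (T) terminates.*

*Proof.* Let $\psi^i$ be a unifier with equalizer $e$, and let $\psi^j$ be a decider with $j\ge i$. Consider the $\psi^i$-phase of any execution. By (F2), its tuple $x_e$ is constant.

Suppose $x_e=v^n$ for a value $v$. If $j=i$, then $x_r=v^n$ by (F3). If $j>i$, then $x_{\mathbf{ir}}=v^n$ by (F3). The inputs equal $v^n$ from then on, and the $\psi^j$-phase ends with $x_r=v^n$.

Suppose $x_e={?}^n$. By Lemma 2(b), some value $v$ is locked and

$$m_1\le t_1(\psi^i)<u_1\le t_1(\psi^j).$$

So round 1 of the $\psi^j$-phase produces no $?$. By Lemma 2(a) it produces $v^n$, and (F3) again gives $x_r=v^n$. ∎

### Part 3: Non-termination

Write $f\xrightarrow{\psi}f'$ if some $\psi$-phase takes the inputs from $f$ to $f'$ and has $x_r={?}^n$.

**Lemma 9.** *Let the algorithm be syntactically safe.*

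*(a) If $n/2\le k\le K$ and $n/2\le k'<n$, then $f_k\xrightarrow{\bar\psi}f_{k'}$.*

*(b) If $\psi$ is not a unifier, then $f_k\xrightarrow{\psi}f_k$ for some $k\in\{n/2,K\}$.*

*(c) If $\psi$ is not a decider and $f\in\{f_{n-1},f_n\}$, then $f\xrightarrow{\psi}f'$ for some $f'\in\{f_{n-1},f_n\}$.*

*Proof.* (a) We obtain $f_{k'}$ from $f_k$ by overwriting fewer than $n/2$ entries with one value $v\in\{a,b\}$. By Lemmas 6(a) and 5, we can choose $x_{\mathbf{ir}}$ freely over $\{a,b\}$ or freely over $\{v,?\}$.

In the first case take $x_{\mathbf{ir}}=f_{k'}$. Full delivery then gives $?^n$, by (H3). In the second case put $v$ at the entries to be overwritten and $?$ elsewhere. No value is locked in $f_k$, so $x_r={?}^n$ by Lemma 3.

(b) Let $j$ be the first round that is not tight under $\psi$. By (H3), $j\le\mathbf{ir}+1$. Producing $?^n$ in any round up to $\mathbf{ir}$ gives the required phase.

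- If $j=1$, start from $f_K$ and use Lemma 6(c).
- If some round among $2,\dots,\mathbf{ir}$ is not solo-safe, start from $f_{n/2}$. Full delivery brings $a^n$ to that round, and Lemma 4 turns it into $?^n$.
- Otherwise there is no equalizer before round $j$, since such an equalizer would make $\psi$ a unifier. Start from $f_{n/2}$, which offers $a$ and $b$ by Lemma 6(a). If $j\le\mathbf{ir}$, Lemma 5 lets us take $x_j={?}^n$. If $j=\mathbf{ir}+1$, it lets us take $x_{\mathbf{ir}}=f_{n/2}$, and full delivery then gives $?^n$.

(c) Let round $j$ not be solo-safe. Produce $b^n$ in all earlier rounds, and $?^n$ in round $j$ by Lemma 4. Only $b$ is written to the inputs. ∎

**Lemma 10.** *A syntactically safe algorithm violating (T) does not terminate.*

*Proof.* Let $\psi^l$ be the last sporadic decider, with $l=0$ if there is none. Then none of $\psi^1,\dots,\psi^l$ is a unifier. Start from $f_{n/2}$. For each of these predicates in turn, move by Lemma 9(a) to the tuple given by Lemma 9(b), and perform the phase there.

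If $l=L$, stay at the current tuple forever by Lemma 9(a). If $l<L$, move to $f_{n-1}$ by Lemma 9(a). None of $\psi^{l+1},\dots,\psi^L$ is a decider, and neither is the weaker predicate $\bar\psi$. So Lemma 9(c) supplies all remaining phases. Nobody ever decides. ∎

Lemmas 3 and 8 prove sufficiency in Theorem 1. Lemmas 1, 7 and 10 prove necessity. ∎

## 7 Proof for algorithms with timestamps

The proofs of Lemmas 1, 4, 5 and 9(c) depend neither on the operation of round 1 nor on (H3) or (S3), so they still apply. We may therefore assume (S1). Write $u=u_{\mathbf{ir}+1}$. We use (H3′) only through two consequences.

- **(P1)** The tuple $x_{\mathbf{ir}}$ contains at most one distinct value, since two values cannot each occur more than $n/2$ times in $x_{\mathbf{ir}-1}$.
- **(P2)** Under $\bar\psi$, round $\mathbf{ir}$ is not tight. Under any non-unifier, some round $j\le\mathbf{ir}$ is not tight.

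Indeed, round $\mathbf{ir}$ has no $\mathtt{mult}$ instruction and so is never tight.

**Sufficiency.** Suppose $v$ is decided in phase $\tau$. By (P1), nothing else is decided in that phase. Also by (P1), after the phase more than $un$ processes have timestamp at least $\tau$, and all of them hold $v$.

A multiset that enables an instruction of round 1 has more than $(1-u)n$ entries. It therefore includes an entry of one of these processes and yields $v$. So the property persists, and agreement follows.

For termination, a unifier now produces no $?$ up to its equalizer. So the first case in the proof of Lemma 8 always applies.

**Necessity of the inequality.** Choose $n$ as before, adding $1-u$ to the list of numbers. Start from $f_{n-1}$ with all timestamps $0$. Under every predicate it offers $a$, through the whole tuple, and $b$, through $b^{n-1}$.

Let $v\in\{a,b\}$. By (P2) and Lemma 5, a $\bar\psi$-phase can have $x_{\mathbf{ir}}$ equal to $v$ at any $\lfloor un\rfloor+1$ chosen processes and $?$ elsewhere. As in Lemma 7, exactly one process can then decide $v$. Let $H$ be the multiset of entries that were not updated. It has at least $(1-u)n-1>1$ entries.

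- If $m_1<1-u$, take $v=b$ and do not update the holder of $a$. Then $H$ yields $a$.
- If $u_1<1-u$, take $v=a$ and do update the holder of $a$. Then $H$ yields $b$.

By (H1), $H$ is admissible. In the next phase deliver $H$ to everybody in round 1, and then use full delivery. This violates agreement.

**Necessity of (T).** Start from the same state, and let $\psi$ be a non-unifier. By (P2), its first non-tight round $j$ satisfies $j\le\mathbf{ir}$. We can obtain $x_{\mathbf{ir}}={?}^n$ in each of the three cases of Lemma 9(b):

- if $j=1$, by Lemma 4;
- if a round among $2,\dots,\mathbf{ir}$ is not solo-safe, by full delivery and Lemma 4;
- otherwise, by Lemma 5.

So $\psi$ can leave the state unchanged. By (H2), this includes $\psi=\bar\psi$. If (T) fails, we stay in this state through the last sporadic decider $\psi^l$, with $l=0$ if there is none. We then stay forever if $l=L$, and use Lemma 9(c) if $l<L$. This proves Theorem 2. ∎

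## 8 Proof for algorithms with coordinators

An $\mathtt{lr}$ round changes no input and no decision, so we may pretend that it writes the leader's result to every process. It then becomes an ordinary round in which everybody receives the same multiset, and every $\mathtt{ls}$ round broadcasts an arbitrary entry.

The proof of Lemma 1 shows that every round needs a $\mathtt{uni}$ instruction, and that round 1 needs a $\mathtt{mult}$ instruction unless it has type $\mathtt{ls}$. Assume this. Then (F1)–(F3) hold for all types of round.

An unmarked $\mathtt{ls}$ round can turn a tuple containing $v$ into any tuple over $\{v,?\}$. We say that such a tuple offers $v$ and $?$. This replaces Lemma 4 for $\mathtt{ls}$ rounds.

**Propagation.** Lemma 5 remains true if round $j$ is not a marked $\mathtt{ls}$ round, and $w={?}$ whenever round $i$ has type $\mathtt{ls}$. Consider the step from $i$ to $i+1$. If round $i+1$ has type $\mathtt{ls}$, it is unmarked and hence not tight, and $x_i=v^n$ offers $v$ and $?$. Otherwise round $i$ does not have type $\mathtt{lr}$. So $x_i$ can be any tuple over $\{v,w\}$, and the earlier argument applies.

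**Neither round 1 nor round $\mathbf{ir}+1$ has type $\mathtt{ls}$.** Then Sections 6 and 7 apply as written, for three reasons.

- In every use of Lemma 5, round $j$ is either not tight or not an equalizer. So it is not a marked $\mathtt{ls}$ round.
- Outside Lemma 5, non-constant tuples are prescribed only in rounds $\mathbf{ir}$ and $r$, which do not have type $\mathtt{lr}$.
- Rounds other than 1 and $\mathbf{ir}+1$ enter only through (F1)–(F3), Lemmas 4 and 5, and (P1)–(P2). The last two properties also hold when round $\mathbf{ir}$ has type $\mathtt{ls}$, because such a round broadcasts one entry and is tight only if it is an equalizer.

**Round 1 or round $\mathbf{ir}+1$ has type $\mathtt{ls}$.** We show that agreement fails under $\bar\psi$. Start from $f=f_{n/2}$ if there are no timestamps, round 1 does not have type $\mathtt{ls}$, and (S2) holds. Otherwise start from $f=f_{n-1}$. In every case round 1 can produce $a^n$, and $f$ offers $b$ together with $a$ or $?$. We choose $x_{\mathbf{ir}}$ by Lemma 5.

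- If round $\mathbf{ir}+1$ has type $\mathtt{ls}$, take $x_{\mathbf{ir}}=b\,?^{n-1}$ if possible, and $x_{\mathbf{ir}}=f$ otherwise. With timestamps the first choice is always possible, by (P2).
- If it does not, then round 1 has type $\mathtt{ls}$. Take $x_{\mathbf{ir}}=b^c\,?^{n-c}$ with $c=\lfloor u_{\mathbf{ir}+1}n\rfloor+1<n$.

This tuple offers $b$ and $?$ in round $\mathbf{ir}+1$. So exactly one process can decide $b$ while the input values remain $f$.

In the next phase, round 1 can again produce $a^n$. If there are timestamps and round 1 does not have type $\mathtt{ls}$, deliver for this purpose the $n-1$ entries that were not updated. Full delivery then makes all other processes decide $a$. This proves Theorem 3. ∎

## 9 Conclusions

The characterization follows from two principles. A locked value stays locked, and a choice between two outcomes survives until an equalizer removes it.

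All our bad executions use two values, so we recover the two-value principle of [1]. Also, the only property of the operations in rounds $2,\dots,r$ that we used is that they return one of the received values. The theorems therefore remain true if $\min$ and $\mathrm{smor}$ are replaced in those rounds by arbitrary functions of the multiset with this property.

## References

1. A. R. Balasubramanian and I. Walukiewicz. Characterizing consensus in the Heard-Of model. arXiv:2004.09621, 2020. Conference version: *CONCUR 2020*, LIPIcs 171, 9:1–9:18.
2. N. Bertrand, P. Ghorpade and S. Rubin. Parameterized verification of asynchronous round-based distributed algorithms via reduction to finite-counter systems. arXiv:2606.27867, 2026.
3. B. Charron-Bost and A. Schiper. The Heard-Of model: computing in distributed systems with benign faults. *Distributed Computing* 22(1):49–71, 2009.
4. C. Dwork, N. Lynch and L. Stockmeyer. Consensus in the presence of partial synchrony. *Journal of the ACM* 35(2):288–323, 1988.
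5. M. J. Fischer, N. A. Lynch and M. S. Paterson. Impossibility of distributed consensus with one faulty process. *Journal of the ACM* 32(2):374–382, 1985.
6. E. Gafni and G. Losa. Time is not a healer, but it sure makes hindsight 20:20. arXiv:2305.02295, 2023.
7. L. Lamport. The part-time parliament. *ACM Transactions on Computer Systems* 16(2):133–169, 1998.
8. O. Marić, C. Sprenger and D. Basin. Cutoff bounds for consensus algorithms. *CAV 2017*, LNCS 10427, 217–237.
9. N. Santoro and P. Widmayer. Time is not a healer. *STACS 1989*, LNCS 349, 304–313.
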